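\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\divv}{div}
\let\<\langle
\let\>\rangle

\begin{document}
\title{A short proof of the Pohozaev identity for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pohozaev type identity of Ammann, Humbert and
Ould Ahmedou for the equation $D\psi=H|\psi|^{p-2}\psi$ on a compact spin
manifold with boundary. It works directly from the definition of $D$ and rests
on one observation: the real function $\<D\psi,\psi\>$ is homogeneous of degree
one in the frame. The conformal transformation law of $D$ is not needed, no
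curvature appears, and the equation is never linearized.
\end{abstract}

\maketitle

Let $X$ be a conformal vector field on a compact Riemannian manifold $(M,g)$.
For many non-linear equations on $M$, such a field forces the solutions to
satisfy an integral identity. The best known instance concerns the scalar
curvature. It was found on the sphere by Kazdan and Warner~\cite{KW}, and in
general by Bourguignon and Ezin~\cite{BE}.

\begin{theorem}
If $M$ is closed and $s$ is the scalar curvature of $g$, then
$\int_M \pa_X s=0$.
\end{theorem}

The counterpart on Euclidean domains, with $X=\sum x^i\pa_i$, is the identity
of Pohozaev~\cite{Po}. Gover and \O rsted~\cite{GO} have shown how both belong
to a large family of identities attached to divergence free symmetric tensors.

For the Dirac operator $D$, an identity of this kind was proved by Ammann,
Humbert and Ould Ahmedou~\cite{AHO}. They quote the conformal transformation
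law of $D$ from \cite{Hit,Hij}, use it to transport the non-linear equation
along the flow of $X$, linearize the transported equation, and pair the result
with the solution. The first two steps could be replaced by quoting the
commutator of $D$ with the spinorial Lie derivative~\cite{Ko}, which is the
infinitesimal form of the same law. Jost, Ke\ss ler, Tolksdorf, Wu and
Zhu~\cite{JKTWZ} also start from this law when they apply Noether's principle
to the Dirac action on closed surfaces.

The purpose of this note is to remove both the transformation law and the
linearization. We follow only the function $\<D\psi,\psi\>$ along the flow.
Its behaviour can be read off from the definition of $D$, with no conformal
weights to determine. Moreover, the only non-linear expression that we
differentiate is $|\psi|^p$, so the zeros of $\psi$ need no attention even if
$p<2$.

The use of the flow and the concluding integration are as in \cite{AHO}, and
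differentiating a Lagrangian along a symmetry is Noether's idea. It has long
been known to physicists that the real Dirac Lagrangian sees only the totally
antisymmetric part of the connection, and hence not the vector term created by
a rescaling; see for example \cite{HD,ABP,Od}. Our point is that this fact,
which we prove below, is all that the identity requires.

We recall the objects in the statement. Let $\al^t$ be the local flow of $X$
in the interior of $M$. Write $(\al^t)^*g=(f^t)^2g$ with $f^t>0$ and put
$\beta=\frac{d}{dt}\big|_{t=0}f^t$, so that $\divv X=n\beta$, where $n=\dim M$.
By $\<\,,\,\>$ we mean the real scalar product on spinors. In a local oriented
orthonormal frame $E=(E_1,\dots,E_n)$, lifted to the spin structure, a spinor
field $\psi$ is a function $u$ with values in the spinor module $\Sigma_n$.
The $E_i$ act by constant, skew-symmetric, anticommuting matrices $\ga_i$ with
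$\ga_i^2=-1$. The frame
\[
  E^t=f^t\,(\al^t)^*E
\]
is again orthonormal, and we lift it continuously in $t$. Let $\psi_t$ be the
spinor field given by $u\circ\al^t$ in the frame $E^t$; in the notation of
\cite{AHO} it is $\al^{-t}_\#\psi$. The \emph{Lie derivative} \cite{Ko,BG} is by
definition $\cL_X\psi=\frac{d}{dt}\big|_{t=0}\psi_t$. Since
$\frac{d}{dt}\big|_{t=0}E_i^t=\beta E_i+[X,E_i]$, it is a first order
differential operator whose coefficients are smooth up to the boundary.

The result to be proved is the following.

\begin{theorem}[\cite{AHO}]\label{main}
Let $(M,g)$ be a compact $n$-dimensional Riemannian spin manifold whose
boundary, which may be empty, has outer unit normal $\nu$. Let $X$ be a
conformal vector field, $H\in C^\infty(M)$ and $p>1$. Then every smooth
solution of
\begin{equation}\label{eq.sol}
  D\psi=H|\psi|^{p-2}\psi
\end{equation}
(with right hand side $0$ where $\psi=0$) satisfies
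\begin{align*}
  \int_{\pa M}\<\nu\cdot\cL_X\psi,\psi\>
  ={}&\frac{p-2}{p}\int_{\pa M}H|\psi|^p\,g(X,\nu)\\
  &+\Bigl(1-\frac{p-2}{p}\,n\Bigr)\int_M H\beta\,|\psi|^p
   +\frac2p\int_M(\pa_XH)\,|\psi|^p .
\end{align*}
\end{theorem}

\noindent{\bf Proof:}
In an orthonormal frame $E$, with $\Gamma_{ijk}=g(\nabla_{E_i}E_j,E_k)$, the
Dirac operator is
$\sum\ga_i\pa_{E_i}+\frac14\sum\Gamma_{ijk}\ga_i\ga_j\ga_k$
(see \cite[Ch.~II, \S\S4--5]{LM}). If two of the indices $i,j,k$ agree, then
$\ga_i\ga_j\ga_k$ is of the form $\pm\ga_l$, and $\<\ga_lu,u\>=0$. The other
products are antisymmetric in $i,j$, and $\Gamma_{ijk}-\Gamma_{jik}=c_{ijk}$,
where $[E_i,E_j]=\sum_k c_{ijk}E_k$. Hence, for every spinor field $\psi$,
\[
  \<D\psi,\psi\>=Q(E,u):=\sum_i\<\ga_i\pa_{E_i}u,u\>
  +\frac18\sum_{i,j,k\ \mathrm{distinct}}c_{ijk}\,\<\ga_i\ga_j\ga_ku,u\>.
\]
The expression $Q(E,u)$ does not involve $g$. It makes sense for any frame, and
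it commutes with pull-back by diffeomorphisms. Furthermore $Q(fE,u)=f\,Q(E,u)$
for every positive function $f$, because $[fE_i,fE_j]=f^2[E_i,E_j]$ modulo
$E_i$ and $E_j$. Therefore
\begin{equation}\label{eq.scale}
  \<D\psi_t,\psi_t\>=Q\bigl(f^t(\al^t)^*E,\,u\circ\al^t\bigr)
  =f^t\,\bigl(\<D\psi,\psi\>\circ\al^t\bigr).
\end{equation}

Now let $\psi$ solve \eqref{eq.sol} and put $w=|\psi|^p$, so that
$\<D\psi,\psi\>=Hw$. As $p>1$, the function $|\cdot|^p$ is $C^1$ on all of
$\Sigma_n$. Differentiating \eqref{eq.scale} and $|\psi_t|^p=w\circ\al^t$ at
$t=0$ gives, in the interior of $M$,
\begin{align*}
  \<D\cL_X\psi,\psi\>+\<D\psi,\cL_X\psi\>&=\pa_X(Hw)+\beta Hw,\\
  \<D\psi,\cL_X\psi\>=H|\psi|^{p-2}\<\psi,\cL_X\psi\>&=\tfrac1p\,H\,\pa_Xw .
\end{align*}
We subtract twice the second line from the first and obtain
\[
  \<D\cL_X\psi,\psi\>-\<\cL_X\psi,D\psi\>
  =\frac{p-2}{p}\,\pa_X(Hw)+\beta Hw+\frac2p\,(\pa_XH)\,w .
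\]
By the product rule, the left hand side is the divergence of the vector field
$\sum_i\<E_i\cdot\cL_X\psi,\psi\>E_i$. On the right,
$\pa_X(Hw)=\divv(HwX)-n\beta Hw$. The divergence theorem now gives the
identity.\qed

\begin{examples}\ \\
1.) Let $M$ be closed, $n\ge2$ and $p=2n/(n-1)$. Only the last term of the
identity survives, and we recover the obstruction of \cite{AHO},
\begin{equation}\label{eq.kw}
  \int_M(\pa_XH)\,|\psi|^p=0 .
\end{equation}
2.) The equation played no role in \eqref{eq.scale}. For an arbitrary smooth
spinor field $\psi$ and $\ell=\<D\psi,\psi\>$, the same differentiation and
integration yield
\[
  \int_{\pa M}\bigl(\<\nu\cdot\cL_X\psi,\psi\>-\ell\,g(X,\nu)\bigr)
  =-\int_M\bigl((n-1)\beta\ell+2\<D\psi,\cL_X\psi\>\bigr).
\]
This formula contains only first derivatives of $\psi$, so by approximation it
holds for $\psi$ of class $C^1$. For a solution of \eqref{eq.sol} we insert
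$\ell=Hw$ and $\<D\psi,\cL_X\psi\>=\frac1pH\pa_Xw$, and integrate the latter by
parts. This shows that Theorem~\ref{main} remains true if $\psi$ and $H$ are
only $C^1$ on $M$.
\end{examples}

The geometric application in \cite{AHO} can likewise be reached without the
transformation law, by working in the induced metric.

\begin{corollary}[\cite{AHO}]
Let $n\ge 2$, and let $H$ be the mean curvature of a conformal immersion
$\iota:S^n\to\mR^{n+1}$ with induced metric $g$. Then
$\int_{S^n}\pa_XH\,dv_g=0$ for every conformal vector field $X$ of the round
sphere.
\end{corollary}

\noindent{\bf Proof:}
The field $X$ is also conformal for $g$. By \cite{Ba,Fr}, restricting a
parallel spinor of $\mR^{n+1}$ produces a spinor field $\psi$ on $(S^n,g)$ with
$|\psi|=1$ and $D\psi=\pm\frac n2H\psi$, where the sign depends on conventions.
This is equation \eqref{eq.sol} with coefficient $\pm\frac n2H$ for every $p$,
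so \eqref{eq.kw} applies.\qed

\medskip
For $n=2$ the corollary is stated in \cite{AHO} with branch points of even
order allowed. That case follows from \eqref{eq.kw} as it does there, by means
of the spinorial Weierstrass representation.

\end{document}
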